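\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\usepackage[marginratio={1:1, 2:3}]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\Fr}{\sigma}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\Gen}{\operatorname{\mathsf{Gen}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\tensor}{\otimes}

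\begin{document}

\title{When minimal $\gamma$--sheaves exist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the regular noetherian schemes $X$ of characteristic $p$ on which every finitely generated unit $\CO_X[\Fr]$--module has a minimal root. The condition is that of excellence, with ``regular'' weakened to ``$F$--pure'' and with nothing required at the generic points. There is a similar criterion for modules supported on a closed subset. Blickle's theorem for $F$--finite schemes thus extends to all excellent regular schemes and to some non-excellent ones, but Lyubeznik's question has a negative answer over a regular local ring of dimension two. We also determine, among all noetherian schemes of characteristic $p$, those on which every coherent $\gamma$--sheaf has a largest nilpotent quotient.
\end{abstract}
\maketitle

\section{Introduction}
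Let $X$ be a regular noetherian scheme of characteristic $p$ with Frobenius $\Fr$. A finitely generated unit $\CO_X[\Fr]$--module $\CM\cong\Fr^*\CM$ is rarely coherent, and one works with it through its roots. These are the coherent subsheaves $M\subseteq\CM$ for which $M\subseteq\Fr^*M\subseteq\Fr^{2*}M\subseteq\ldots$ exhausts $\CM$. Lyubeznik proved that over a complete regular local ring there is a smallest root, the \emph{minimal root} (\cite{Lyu} Theorem~3.5), and asked whether it exists in general. Blickle showed that it does over $F$--finite local rings (\cite{Bli04} Theorem~2.10), and then on every $F$--finite regular scheme (\cite{Bli08} Theorem~2.22 and Corollary~2.24). The core of his proof is that each coherent $\gamma$--sheaf $M\to\Fr^*M$ has a largest nilpotent quotient (\cite{Bli08} Theorem~2.21). Blickle and B\"ockle \cite{BB} later derived these results from a lemma of Gabber \cite{Gab} and obtained an analogue for Cartier modules on singular $F$--finite schemes.

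Here we find the exact range in which these statements hold. Call a point $x\in X$ \emph{geometrically admissible} if two things are true for every finite extension $K'$ of its residue field. First, the formal fibres $\widehat{\CO}_{X,y}\tensor K'$ are $F$--pure for all specializations $y$ of $x$. Second, some non-empty open subset of the closure of $x$ has an $F$--pure finite cover with function field $K'$. Call $x$ \emph{admissible} if this is true when $K'$ is the residue field itself. We prove that \emph{all finitely generated unit modules on $X$ have minimal roots if and only if every non-generic point of $X$ is geometrically admissible}. More generally, minimal roots exist for all such modules supported on a closed subset $Z$, however singular, if and only if the generic points of $Z$ are admissible and its other points are geometrically admissible (Theorem~\ref{t.roots}). For nilpotent quotients regularity need not be assumed: \emph{on a noetherian scheme of characteristic $p$, every coherent $\gamma$--sheaf has a largest nilpotent quotient if and only if the scheme is regular and all its points are geometrically admissible} (Theorem~\ref{t.quotients}).

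In \cite{Bli08}, $F$--finiteness supplies a smallest $N$ with $\gamma(M)\subseteq\Fr^*N$, compatibly with localization. This is a form of intersection flatness of Frobenius. Beyond the $F$--finite case it was established for ideals of excellent regular local rings by Katzman, Lyubeznik and Zhang \cite{KLZ}. Datta, Epstein, Schwede and Tucker \cite{DEST} established it for Tate algebras and for regular rings essentially of finite type over a local G-ring. Our proof does not pass through this property, but it takes two ideas from that work. One is to descend from the completion by means of the relative Frobenius (\cite{DEST} Theorem~E). The other is to globalize by showing that a locus is open, as in \cite{DET}; for openness of $F$--pure loci see also \cite{DEST} Theorem~B and \cite{HY}. The main new steps are Proposition~\ref{p.independence}, which expresses geometric admissibility by linear algebra, and Lemma~\ref{l.test}, which encodes that linear algebra in a root.

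Section~\ref{s.examples} shows what the criterion means in practice. Minimal roots exist on all excellent regular schemes and on all regular schemes of dimension one. They can fail to exist over a regular local ring of dimension two (Example~\ref{e.local}). They can exist over a ring whose quotients have non-open regular loci, and they can fail to exist over a ring although they exist over all its local rings (Proposition~\ref{p.examples}).

\subsection*{Notation}
We fix a power $q$ of the prime $p$. Schemes are noetherian and defined over $\mathbb{F}_q$, and $\Fr$ is the $q$-th power map. Except in Theorem~\ref{t.quotients}, the scheme $X$ is \emph{regular}. By \cite{Kun} this is equivalent to the flatness of $\Fr$, so $\Fr^*$ is exact. The ideal generated by the $q$-th powers of the elements of $I$ is denoted $I^{[q]}$.

A ring is \emph{$F$--pure} if its Frobenius is a pure map. This is a local property, it holds for regular rings, and it is preserved by localization and filtered colimits. We call an ideal $J$ \emph{closed} if $g^q\in J^{[q]}$ implies $g\in J$. All ideals of an $F$--pure ring are closed. A Gorenstein local ring is $F$--pure if Frobenius is injective on its top local cohomology (\cite{Fed} Lemma~3.3). In particular it is $F$--pure if, for one system of parameters $y_1,\ldots,y_d$, all the ideals $(y_1^k,\ldots,y_d^k)$ are closed.

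\section{Minimal \texorpdfstring{$\gamma$}{Gamma}--sheaves}
We use the language of \cite{Bli08}. A \emph{$\gamma$--sheaf} is a quasi-coherent sheaf $M$ with a linear map $\gamma\colon M\to\Fr^*M$. It is \emph{nilpotent} if some iterate $\gamma^n\colon M\to\Fr^{n*}M$ vanishes. Because $\Fr^*$ is exact, coherent $\gamma$--sheaves form an abelian category, and the nilpotent ones are closed under subquotients and extensions. A coherent $\gamma$--sheaf is \emph{minimal} if $\gamma$ is injective and it has no non-zero nilpotent quotient.

We call a $\gamma$--subsheaf $N\subseteq M$ \emph{conilpotent} if $M/N$ is nilpotent. This relation is transitive and is preserved by finite intersections. Hence a conilpotent subsheaf is the smallest one if and only if it has no non-zero nilpotent quotient.

A \emph{finitely generated unit module} is a $\gamma$--sheaf of the form $\CM=\Gen M=\varinjlim\Fr^{n*}M$ with $M$ coherent. The image $\overline{M}$ of $M$ in $\CM$ is a root, and the kernel of $M\to\overline{M}$ is nilpotent. A coherent $\gamma$--sheaf $M$ with injective $\gamma$ is itself a root of $\Gen M$ and has the same support. The roots contained in it are its conilpotent subsheaves, and the intersection of two roots is a root. So $\Gen M$ has a minimal root exactly when $M$ has a largest nilpotent quotient, and a root is the minimal root exactly when it is a minimal $\gamma$--sheaf.

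\subsection{Localization and completion}
For $x\in X$ let $j\colon\Spec\CO_{X,x}\to X$ be the natural map. Flat base change gives $\Fr^*j_*=j_*\Fr^*$. Thus $j_*$ takes $\gamma$--sheaves to $\gamma$--sheaves, and it preserves nilpotence and the injectivity of $\gamma$.

\begin{lem}\label{l.extend}
Let $x\in X$.
\begin{enumerate}
\item If $M$ is a coherent $\gamma$--sheaf on $X$, every conilpotent $N'\subseteq M_x$ is the stalk of a conilpotent $N\subseteq M$.
\item Every coherent $\gamma$--sheaf $M$ over $\CO_{X,x}$ is the stalk of a coherent $\gamma$--subsheaf of $j_*M$.
\end{enumerate}
\end{lem}
\begin{proof}
For (a) take the kernel of $M\to j_*(M_x/N')$.

For (b) choose a coherent $L\subseteq j_*M$ with $L_x=M$. Let $\CI$ be the annihilator of $(\gamma(L)+\Fr^*L)/\Fr^*L$, so that $\CI_x=\CO_{X,x}$. Put $L'=(L:\CI)\subseteq j_*M$. No non-zero section of $j_*M$ is killed by $\CI$. Hence $L'$ embeds in $\mathcal{H}om(\CI,L)$ and is coherent, and its stalk at $x$ is $M$. We have $\CI^2\gamma(L')\subseteq\Fr^*L$ and $\CI^{[q]}\subseteq\CI^2$. By flatness, $\gamma(L')\subseteq(\Fr^*L:\CI^{[q]})=\Fr^*L'$.
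\end{proof}

\begin{defn}
Let $M$ be a coherent $\gamma$--sheaf on $X$, and let $(S,\fn)$ be a regular local ring with a map $\Spec S\to X$. We say that $M$ is \emph{full in $S$} if its pullback $M_S$ has no non-zero nilpotent quotient. It is \emph{full at $x$} if it is full in $\CO_{X,x}$.
\end{defn}

\begin{lem}\label{l.full}
Let $M$ be a coherent $\gamma$--sheaf.
\begin{enumerate}
\item $M$ is full in $S$ if and only if $\Fr^*(\lambda)\circ\gamma\neq0$ for every non-zero linear map $\lambda\colon M_S\to S/\fn$.
\item $M$ has no non-zero nilpotent quotient if and only if it is full at every point.
\item If $M$ is full at $y$, it is full in every localization at a prime of $\CO_{X,y}$ or of $\widehat{\CO}_{X,y}$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) If $\Fr^*(\lambda)\circ\gamma=0$, then $S/\fn$ with the zero structural map is a nilpotent quotient. Conversely, let $C\neq0$ be a nilpotent quotient of $M_S$, and let $n$ be minimal with $\gamma_C^n=0$. Then $C/\ker\gamma_C^{n-1}$ is non-zero and has zero structural map. Any surjection from it to $S/\fn$ yields a $\lambda$ with $\Fr^*(\lambda)\circ\gamma=0$.

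Part (b) follows from Lemma~\ref{l.extend}~(a). The condition in (a) is the same for a local ring and for its completion. So (c) follows by applying (b) to $\Spec\CO_{X,y}$ and $\Spec\widehat{\CO}_{X,y}$.
\end{proof}

\subsection{Admissible points}\label{s.admissible}
Let $x\in X$ have residue field $K$, and let $Y$ be its closure with the reduced structure. A \emph{model} of a finite extension $K'$ of $K$ is a subring $A'\subseteq K'$ with fraction field $K'$ which is finite over the coordinate ring of a non-empty affine open subset of $Y$. Any two models agree over a smaller open subset.

\begin{defn}\label{d.admissible}
Consider the following conditions on $K'$.
\begin{itemize}
\item[(F)] The ring $\widehat{\CO}_{X,y}\tensor_{\CO_{X,y}}K'$ is $F$--pure for every $y\in Y$.
\item[(O)] $K'$ has an $F$--pure model.
\end{itemize}
The point $x$ is \emph{admissible} if both hold for $K'=K$. It is \emph{geometrically admissible} if both hold for every finite extension $K'$.
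\end{defn}

These conditions depend only on the scheme $Y$, and they do not involve $q$. The next definition lets us treat (F) and (O) together.

\begin{defn}
A \emph{local ring along $x$} is a regular local ring $(S,\fn)$ of one of two kinds: either $\CO_{X,y}$ with $y\in Y$, or the localization of $\widehat{\CO}_{X,y}$, with $y\in Y$, at a prime lying over $x$. A statement holds for \emph{almost all} $S$ along $x$ if there is a neighbourhood $U$ of $x$ such that it holds whenever $\Spec S\to X$ factors through $U$.
\end{defn}

Note that ``almost all'' always includes every ring of the second kind. When working along $x$ we choose an affine neighbourhood $\Spec R$, which we shrink as needed. We write $P$ for the prime of $x$ and put $A=R/P$. We arrange that $P$ is generated by a regular system of parameters $t_1,\ldots,t_c$ of $R_P$, and we put
\[
u=(t_1\cdots t_c)^{q-1}.
\]
This element generates the socle of $R_P/P^{[q]}R_P$. The $t_i$ form a regular sequence in each $S$ along $x$ that lies over $\Spec R$. If $A'$ is a model of $K'$ which is finite over $A$, then (F) and (O) together say that
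\begin{equation}\label{eq.pure}
A'\tensor_RS\ \text{ is $F$--pure for almost all $S$ along $x$.}
\end{equation}

We call vectors $z_1,\ldots,z_n\in S^m$ \emph{independent in $S$} if $\sum\lambda_i^qz_i\in\fn^{[q]}S^m$, with $\lambda_i\in S$, forces all $\lambda_i\in\fn$. This is linear independence in $(S/\fn^{[q]})^m$, viewed as a vector space over $S/\fn$ through $q$-th powers. We need a version for several vectors of Fedder's criterion (\cite{Fed} Theorem~1.12).

\begin{lem}\label{l.fedder}
Let $(S,\fn)$ be regular local, let $t_1,\ldots,t_c\in\fn$ be a regular sequence, and put $u=(t_1\cdots t_c)^{q-1}$. Let $J$ be a parameter ideal of $G=S/(t_1,\ldots,t_c)$, and let $a_1,\ldots,a_n\in S^m$. Then $ua_1,\ldots,ua_n$ are independent in $S$ if and only if
\[
\textstyle\sum g_i^qa_i\in J^{[q]}G^m\ \text{ with $g_i\in G$ implies that all $g_i\in J$.}
\]
In particular, $G$ is $F$--pure if and only if $u\notin\fn^{[q]}$.
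\end{lem}
\begin{proof}
For an $S$--module $Q$ consider
\[
\Phi_Q\colon Q^n\to(\Fr^*Q)^m,\qquad (g_i)\mapsto\textstyle\sum ua_i\tensor g_i .
\]
This map is natural in $Q$, and its kernel is a submodule. Independence means that $\Phi_{S/\fn}$ is injective. Now let $Q=G/J=S/(t,y)$, where $y$ lifts the parameters. Then $\Fr^*Q=S/(t^q,y^q)$ and $(t^q,y^q):u=(t,y^q)$. So the displayed condition of the lemma means that $\Phi_Q$ is injective. This can be tested on the socle of $Q^n$. The socle of $Q$ is $S/\fn$, and $\Fr^*(S/\fn)\to\Fr^*Q$ is injective. Hence the two conditions agree. For the last claim take $n=m=1$ and $a_1=1$, and use that $G$ is Gorenstein.
\end{proof}

In particular, $x$ is admissible if and only if $u\notin\fn^{[q]}$ for almost all $S$ along $x$. Geometric admissibility has a similar description.

\begin{prop}\label{p.independence}
For $x\in X$ the following are equivalent.
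\begin{enumerate}
\item $x$ is geometrically admissible.
\item If the residues of $a_1,\ldots,a_n\in R_P$ are linearly independent over $K^q$, then $ua_1,\ldots,ua_n$ are independent in almost all $S$ along $x$.
\item If $z_1,\ldots,z_n\in R_P^m$ are independent in $R_P$, they are independent in almost all $S$ along $x$.
\end{enumerate}
\end{prop}
\begin{proof}
Throughout we write $G=S/PS$, and $G'=A'\tensor_AG$ for a model $A'$.

(a) $\Rightarrow$ (b): Let $b_i$ be the $q$-th root of the residue of $a_i$, and put $K'=K(b_1,\ldots,b_n)$. The $b_i$ are linearly independent over $K$. After shrinking, $K'$ has a model $A'$ with an $A$--basis containing the $b_i$. By \eqref{eq.pure}, $G'$ is $F$--pure for almost all $S$. For such $S$ let $J$ be a parameter ideal of $G$, and suppose that $\sum g_i^qa_i\in J^{[q]}$. Then $(\sum g_ib_i)^q\in(JG')^{[q]}$. So $\sum g_ib_i\in JG'$, and all $g_i$ lie in $J$. Now apply Lemma~\ref{l.fedder}.

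(b) $\Rightarrow$ (c): Lift a basis of $K$ over $K^q$ to elements $a_l\in R_P$. Let $t^\alpha$ run through the monomials with all exponents less than $q$. By descending induction on the degree of $t^\alpha$, the $t^\alpha a_l$ span $R_P/P^{[q]}R_P$ as a $K$--vector space through $q$-th powers. So after shrinking, the coordinates of the $z_i$ can be written as finite sums
\[
z_{ij}\equiv\sum_{\alpha,l}d_{i,j\alpha l}^{\,q}\,t^\alpha a_l\pmod{P^{[q]}},\qquad d_{i,j\alpha l}\in R .
\]
Since the $z_i$ are independent in $R_P$, the matrix $(d_{i,j\alpha l})$, with rows indexed by $i$, has rank $n$ over $K$. Shrink so that one of its $n\times n$ minors is a unit.

By (b), the finitely many $ua_l$ that occur are independent in almost all $S$. We claim that the $t^\alpha a_l$ are then independent in $S$ as well. Otherwise there is a relation $\sum\mu_{\alpha l}^qt^\alpha a_l\in\fn^{[q]}$ with some $\mu_{\alpha l}\notin\fn$. Discard the terms with $\mu_{\alpha l}\in\fn$, and choose a remaining $\alpha$ of smallest degree. Multiplication by $u/t^\alpha$ sends every other remaining monomial into $\fn^{[q]}$. This leaves $\sum_l\mu_{\alpha l}^qua_l\in\fn^{[q]}$, a contradiction.

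Finally suppose that $\sum\lambda_i^qz_i\in\fn^{[q]}S^m$. The claim gives $\sum_i\lambda_id_{i,j\alpha l}\in\fn$ for all $j,\alpha,l$. Hence all $\lambda_i\in\fn$.

(c) $\Rightarrow$ (a): Let $K'$ be finite over $K$. After shrinking, it has a model $A'$ with an $A$--basis $b_1,\ldots,b_n$ and with $\Hom_A(A',A)\cong A'$. Write $b_i^q=\sum_ja_{ij}b_j$ with $a_{ij}\in R$, and put $a_i=(a_{ij})_j\in R^n$. For an ideal $J$ of $G$ we have
\[
\textstyle(\sum g_ib_i)^q\in J^{[q]}G'\iff\sum g_i^qa_i\in J^{[q]}G^n .
\]
By Lemma~\ref{l.fedder}, for a parameter ideal $J$ of $G$, the ideal $JG'$ is therefore closed if and only if the $ua_i$ are independent in $S$. For $S=R_P$ we have $J=0$ and $G'=K'$, so they are independent in $R_P$. By (c) they are independent in almost all $S$, and for these $S$ all the ideals $JG'$ are closed. The ring $G'$ is Gorenstein, since it is finite free over $G$ and $\Hom_G(G',G)\cong G'$. Each $J$ generates a closed parameter ideal in every localization of $G'$ at a maximal ideal. So $G'$ is $F$--pure, which is \eqref{eq.pure}.
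\end{proof}

\subsection{A criterion for fullness}
We keep the notation of Section~\ref{s.admissible}.

\begin{prop}\label{p.spread}
Let $M$ be a coherent $\gamma$--sheaf which is full at $x$. Assume one of the following.
\begin{enumerate}
\item $x$ is geometrically admissible.
\item $x$ is admissible, and $M_x$ has finite length and injective structural map.
\end{enumerate}
Then $M$ is full in almost all $S$ along $x$.
\end{prop}
\begin{proof}
After shrinking, $M$ has generators $m_1,\ldots,m_n$ whose images are an $A$--basis of $M/PM$. Let $(z_{1j},\ldots,z_{nj})$ represent the image of $\gamma(m_j)$ in $\Fr^*(M/PM)=(R/P^{[q]})^n$, and put $z_i=(z_{ij})_j\in R^n$. A map $\lambda\colon M_S\to S/\fn$ is given by arbitrary values $\lambda_i=\lambda(m_i)$, and $\Fr^*(\lambda)(\gamma(m_j))=\sum_i\lambda_i^qz_{ij}$. By Lemma~\ref{l.full}~(a), $M$ is full in $S$ if and only if the $z_i$ are independent in $S$. In case (a) we conclude by Proposition~\ref{p.independence}~(c).

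In case (b) let $N$ be the socle of $M_x$. By flatness, $\Fr^{e*}N$ is the annihilator of $P^{[q^e]}$ in $\Fr^{e*}M_x$. It follows that $\gamma(N)\subseteq\Fr^*N$. It also follows that $\gamma^e(M_x)\subseteq\Fr^{e*}N$ as soon as $P^{[q^e]}$ kills $M_x$. So $N$ is conilpotent, and $M_x=N\cong K^n$ by fullness. The injective map $\gamma$ sends $K^n$ into the socle of $\Fr^*K^n$, which is $uK^n$. After shrinking we thus have $z_{ij}\equiv uc_{ij}$ modulo $P^{[q]}$, with $(c_{ij})$ invertible over $R$. If some $\lambda_i\in S$ is a unit, then so is $\sum_i\lambda_i^qc_{ij}$ for some $j$. Hence the $z_i$ are independent in $S$ whenever $u\notin\fn^{[q]}$, and this holds for almost all $S$.
\end{proof}

In the other direction, a $\gamma$--sheaf that is full everywhere produces independent elements.

\begin{lem}\label{l.detect}
Let $N$ be a coherent $\gamma$--sheaf on $X$ without non-zero nilpotent quotients. Let $\pi\colon N_x\to K^n$ be a linear surjection, and let $z_1,\ldots,z_n\in R_P$ satisfy
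\[
\Fr^*(\pi)(\gamma(N_x))\subseteq R_P\cdot(z_1,\ldots,z_n)\quad\text{in }(R_P/P^{[q]}R_P)^n .
\]
Then $z_1,\ldots,z_n$ are independent in almost all $S$ along $x$.
\end{lem}
\begin{proof}
After shrinking, $\pi$ comes from a surjection $N\to A^n$ over $R$ which satisfies the same inclusion. Let $S$ lie over $\Spec R$, and let $\lambda_1,\ldots,\lambda_n\in S$ be not all in $\fn$. They define a non-zero map $\lambda\circ\pi\colon N_S\to S/\fn$. By Lemma~\ref{l.full}, $N$ is full in $S$ and so $\Fr^*(\lambda\circ\pi)\circ\gamma\neq0$. The image of this map lies in the ideal of $S/\fn^{[q]}$ generated by $\sum\lambda_i^qz_i$. Hence this sum is not in $\fn^{[q]}$.
\end{proof}

\subsection{Nilpotent quotients over local rings}
The complete case is due to Lyubeznik (\cite{Lyu} Theorem~3.5). We recall the argument, in the form of \cite{Bli08} Proposition~2.11, to make clear that it does not need $F$--finiteness.

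\begin{prop}\label{p.complete}
Over a complete regular local ring $(R,\fm)$, every coherent $\gamma$--sheaf $M$ has a largest nilpotent quotient.
\end{prop}
\begin{proof}
Let $N_\infty$ be the intersection of the conilpotent subsheaves. They form a downward directed family. So by Chevalley's lemma (\cite{Lyu} Lemma~3.3), each $N_\infty+\fm^sM$ contains one of them. Hence
\[
\gamma(N_\infty)\subseteq\bigcap_s(\Fr^*N_\infty+\fm^s\Fr^*M)=\Fr^*N_\infty .
\]
Passing to $M/N_\infty$, we may assume that each $\fm^sM$ contains a conilpotent subsheaf, and we must show that $M$ is nilpotent. Passing to $\overline{M}$, we may also assume that $\gamma$ is injective.

By the Artin--Rees lemma there is $r$ with $\gamma^{-1}(\fm^s\Fr^*M)\subseteq\fm^{s-r}M$ for all $s\geq r$. If a $\gamma$--subsheaf $N$ lies in $\fm^sM$ with $s>r$, then $\gamma(N)\subseteq\fm^{qs}\Fr^*M$, and so $N\subseteq\fm^{qs-r}M\subseteq\fm^{s+1}M$. Repeating this gives $N=0$. Thus $0$ is conilpotent.
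\end{proof}

To descend from the completion we compare the two Frobenius functors.

\begin{lem}\label{l.descent}
Let $R=\CO_{X,y}$, and let $C$ be a finitely generated $\widehat{R}$--module whose support lies over geometrically admissible points of $X$. Then the natural map $\theta\colon\Fr_R^{n*}C\to\Fr_{\widehat{R}}^{n*}C$ is injective for every $n\geq1$.
\end{lem}
\begin{proof}
The hypothesis does not involve $q$, so we may take $n=1$. Source and target of $\theta$ are exact functors on $\widehat{R}$--modules. Hence injectivity of $\theta$ passes to submodules and to extensions. Now $C$ has a finite filtration with quotients $\widehat{R}/\fQ$ for primes $\fQ$ in its support. So it suffices to treat the residue field $L$ of such a prime $\fQ$.

Let $\fQ$ lie over the point $x$, with prime $P\subseteq R$ and residue field $K$. Put $S=\widehat{R}_\fQ$, a local ring along $x$ of the second kind. Let $H=R_P/P^{[q]}R_P$, viewed as a $K$--vector space through $q$-th powers. Then $\theta$ is the map
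\[
H\tensor_KL\to S/\fn^{[q]},\qquad\textstyle\sum z_i\tensor\lambda_i\mapsto\sum\lambda_i^qz_i .
\]
Every element of the source can be written with the $z_i$ independent in $R_P$. By Proposition~\ref{p.independence}~(c) they are independent in $S$. So $\theta$ is injective.
\end{proof}

\subsection{Existence of minimal \texorpdfstring{$\gamma$}{Gamma}--sheaves}
We use Nagata's criterion (\cite{Mat} Theorem~24.2): a subset $U\subseteq X$ is open if it is stable under generization and contains, for each $x\in U$, a non-empty open subset of the closure of $x$.

\begin{prop}\label{p.existence}
Let $M$ be a coherent $\gamma$--sheaf supported on a closed subset $Z\subseteq X$. Assume one of the following.
\begin{enumerate}
\item All points of $Z$ are geometrically admissible.
\item The structural map of $M$ is injective, the generic points of $Z$ are admissible, and the other points of $Z$ are geometrically admissible.
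\end{enumerate}
Then $M$ has a largest nilpotent quotient.
\end{prop}
\begin{proof}
We may replace $M$ by any conilpotent subsheaf. In case (b), the stalk of $M$ at a generic point of $Z$ has finite length, so it has a smallest conilpotent subsheaf. Extend these subsheaves to $X$ by Lemma~\ref{l.extend}~(a), and replace $M$ by their intersection. In case (b) we may thus assume that $M$ is full at the generic points of $Z$.

We first show that for each $y\in X$ there is a conilpotent $N^y\subseteq M$ which is full at $y$. Put $R=\CO_{X,y}$, and let $C$ be the largest nilpotent quotient of $\widehat{M}=M_y\tensor_R\widehat{R}$ (Proposition~\ref{p.complete}). Its support lies over $Z$. In case (b), let $\fQ$ be a prime of $\widehat{R}$ over a generic point of $Z$. By Proposition~\ref{p.spread}~(b), $M$ is full in $\widehat{R}_\fQ$, so $C_\fQ=0$. In both cases, therefore, Lemma~\ref{l.descent} applies to $C$.

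Let $N'$ be the kernel of $M_y\to C$. For each $n\geq1$ the composition
\[
\Fr_R^{n*}(M_y/N')\to\Fr_R^{n*}C\to\Fr_{\widehat{R}}^{n*}C
\]
is injective. It carries the class of $\gamma^n(m)$, for $m\in M_y$, to $\gamma_C^n$ of the image of $m$. Taking $n=1$ shows that $\gamma(N')\subseteq\Fr^*N'$. Taking $n$ large shows that $N'$ is conilpotent. If $N''\subseteq N'$ is conilpotent, its completion contains the kernel of $\widehat{M}\to C$, and hence contains $N'$. So $N''=N'$ by faithful flatness. Thus $N'$ has no non-zero nilpotent quotient, and Lemma~\ref{l.extend}~(a) provides $N^y$.

Let $U_y$ be the set of points at which $N^y$ is full. It is stable under generization by Lemma~\ref{l.full}~(c). For $x\in U_y$ it contains a non-empty open subset of the closure of $x$. This is clear if $x\notin Z$, and it follows from Proposition~\ref{p.spread} if $x\in Z$. Hence $U_y$ is an open neighbourhood of $y$.

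Cover $X$ by finitely many $U_{y_i}$ and put $N=\bigcap N^{y_i}$, a conilpotent subsheaf of $M$. The nilpotent sheaf $N^{y_i}/N$ vanishes on $U_{y_i}$. So $N$ is full at every point, and by Lemma~\ref{l.full}~(b) it is the smallest conilpotent subsheaf of $M$.
\end{proof}

\subsection{The exact range}
For the converse we need $\gamma$--sheaves to which Lemma~\ref{l.detect} applies with prescribed elements $z_i$.

\begin{lem}\label{l.test}
Let $(R,\fm,K)$ be regular local, let $u$ generate the socle of $R/\fm^{[q]}$, and let $f\in\fm$. Let $E\neq0$ be a coherent $\gamma$--sheaf over $R$ without non-zero nilpotent quotients. Suppose that the residues of $a_1,\ldots,a_n\in R$ are linearly independent over $K^q$. Then $M=E^{n+1}$ has a $\gamma$--structure with the following properties.
\begin{enumerate}
\item If $\gamma_E$ is injective and $f$ is a non-zerodivisor on $E$, then $\gamma_M$ is injective.
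\item Every conilpotent $N\subseteq M$ has a linear surjection $\pi\colon N\to K^n$ with $\Fr^*(\pi)(\gamma_M(N))=R\cdot(ua_1,\ldots,ua_n)$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose a linear surjection $\rho\colon E\to K$. By Lemma~\ref{l.full}~(a), $\fb=\Fr^*(\rho)(\gamma_E(E))$ is a non-zero ideal of $R/\fm^{[q]}$. This ring is artinian and Gorenstein, so some $w\in R$ kills $\fm\fb$ but not $\fb$. Then $w\fb=(u)$. For $v=(v_0,\ldots,v_n)\in M$ define $\gamma_M(v)\in(\Fr^*E)^{n+1}$ by
\[
\gamma_M(v)_0=\gamma_E(v_0),\qquad \gamma_M(v)_i=wa_i\,\gamma_E(v_0)+f^q\,\gamma_E(v_i)\quad(1\leq i\leq n).
\]
Property (a) is clear from the triangular shape.

For (b) put $\pi(v)=(\rho(v_1),\ldots,\rho(v_n))$. Since $f^q\in\fm^{[q]}$, we have
\[
\Fr^*(\pi)(\gamma_M(v))=w\,\Fr^*(\rho)(\gamma_E(v_0))\cdot(a_1,\ldots,a_n).
\]
The projection $v\mapsto v_0$ is a surjection of $\gamma$--sheaves $M\to E$. Its restriction to $N$ has nilpotent cokernel and is therefore still surjective. This gives the formula in (b). Finally, suppose that a linear form $\lambda$ on $K^n$ kills $\pi(N)$. Because $\gamma_M(N)\subseteq\Fr^*N$, the formula gives $u\sum\lambda_i^qa_i=0$ in $R/\fm^{[q]}$. So $\sum\lambda_i^qa_i=0$ in $K$, and $\lambda=0$. Hence $\pi(N)=K^n$.
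\end{proof}

\begin{thm}\label{t.roots}
Let $X$ be regular and let $Z\subseteq X$ be closed. The following are equivalent.
\begin{enumerate}
\item Every finitely generated unit $\CO_X[\Fr]$--module supported on $Z$ has a minimal root.
\item $\Gen$ is an equivalence from the minimal $\gamma$--sheaves supported on $Z$ to the finitely generated unit modules supported on $Z$.
\item The generic points of $Z$ are admissible, and all other points of $Z$ are geometrically admissible.
\end{enumerate}
For $Z=X$, condition \textup{(c)} says that all non-generic points of $X$ are geometrically admissible. When the conditions hold, every coherent $\gamma$--sheaf $M$ supported on $Z$ is functorially nil-isomorphic to a minimal one $M_{\mathrm{min}}$, whose formation commutes with localization and completion.
\end{thm}
\begin{proof}
(c) $\Rightarrow$ (a) is Proposition~\ref{p.existence}~(b) applied to a root.

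(a) $\Rightarrow$ (c): Let $\eta$ be any point of $Z$, with associated element $u_\eta$ as in Section~\ref{s.admissible}. The map $1\mapsto u_\eta$ makes $k(\eta)$ a $\gamma$--sheaf over $\CO_{X,\eta}$ with injective structural map. Extend it to $X$ by Lemma~\ref{l.extend}~(b). By (a) the extension has a smallest conilpotent subsheaf $E$. Since $k(\eta)$ is not nilpotent, $E_\eta=k(\eta)$. Lemma~\ref{l.detect}, with $\pi$ the identity, gives $u_\eta\notin\fn^{[q]}$ for almost all $S$ along $\eta$. So $\eta$ is admissible.

Now let $x$ be a non-generic point of $Z$. Choose $\eta\in Z$ specializing to $x$ with $\eta\neq x$, and take $E$ as above. Choose $f$ in the maximal ideal of $\CO_{X,x}$ but not in the prime of $\eta$. The stalk $E_x$ is a non-zero submodule of $k(\eta)$, so $f$ is a non-zerodivisor on it. It has injective structural map, and by Lemma~\ref{l.full}~(b) it has no non-zero nilpotent quotient. Given $a_1,\ldots,a_n$ as in Proposition~\ref{p.independence}~(b), let $M=E_x^{n+1}$ be the $\gamma$--sheaf of Lemma~\ref{l.test}. By Lemma~\ref{l.extend}~(b) it extends to a coherent $\gamma$--sheaf on $X$ with injective structural map and with support in $Z$. By (a) this extension has a smallest conilpotent subsheaf $N$. The stalk $N_x$ is conilpotent in $M$. So Lemma~\ref{l.test}~(b) and Lemma~\ref{l.detect} show that $ua_1,\ldots,ua_n$ are independent in almost all $S$ along $x$. By Proposition~\ref{p.independence}, $x$ is geometrically admissible.

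(b) $\Rightarrow$ (a) is clear. For the converse, let $g\colon\CM\to\CN$ be a map of unit modules with minimal roots $M$ and $N$. The coherent sheaf $g(M)$ lies in $\Fr^{n*}N$ for some $n$. So $M\cap g^{-1}(N)$ is conilpotent in $M$ and therefore equals $M$. Thus taking the minimal root is a functor, and it is quasi-inverse to $\Gen$.

A generic point of $X$ is always admissible, because $X$ and the rings $\widehat{\CO}_{X,y}$ are regular. This gives the statement for $Z=X$. Finally, let $M_{\mathrm{min}}$ be the minimal root of $\Gen M$. The maps $M\to\overline{M}\leftarrow M_{\mathrm{min}}$ have nilpotent kernels and cokernels. By flatness and Lemma~\ref{l.full}, $M_{\mathrm{min}}$ remains a minimal root after localization or completion.
\end{proof}

The second theorem allows singular schemes. There we write $N^{[q]}$ for the image of $\Fr^*N$ in $\Fr^*M$. The quotient $\gamma$--sheaves of $M$ are the $M/N$ with $\gamma(N)\subseteq N^{[q]}$, and nilpotence is defined as before. A nilpotent quotient is \emph{largest} if all others factor through it.

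\begin{thm}\label{t.quotients}
For an arbitrary noetherian scheme $X$ over $\mathbb{F}_q$ the following are equivalent.
\begin{enumerate}
\item Every coherent $\gamma$--sheaf on $X$ has a largest nilpotent quotient.
\item $X$ is regular and all its points are geometrically admissible.
\end{enumerate}
\end{thm}
\begin{proof}
(b) $\Rightarrow$ (a) is Proposition~\ref{p.existence}~(a).

Assume (a). We first show that the local ring $(R,\fm)$ at a closed point $x$ is regular. Fix $k\geq1$, and put $\overline{R}=R/\fm^k$ and $W=\Fr^*\overline{R}=R/(\fm^k)^{[q]}$. We claim that $\Fr\colon\overline{R}\to W$ is flat. Let $\sum r_i^qw_i=0$ be a relation with $r_i\in\overline{R}$ and $w_i\in W$, and let $r\colon\overline{R}^n\to\overline{R}$ be the linear form given by the $r_i$. By the equational criterion (\cite{Mat} Theorem~7.6) we must show that $(w_1,\ldots,w_n)\in(\ker r)^{[q]}$.

View $E=\overline{R}^n\oplus\overline{R}$ as a skyscraper sheaf at $x$, and put $z=(w_1,\ldots,w_n,0)\in\Fr^*E$. Define a $\gamma$--sheaf by
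\[
M=\CO_Xe\oplus E,\qquad\gamma(e)=e+z,\qquad\gamma(E)=0,
\]
where $e$ also denotes the basis of $\Fr^*(\CO_Xe)$. Let $E_1=\overline{R}^n\oplus0$, and let $E_2$ be the graph of $r$. Then $z$ lies in $E_1^{[q]}$ and in $E_2^{[q]}$. So both $M/(\CO_Xe\oplus E_i)$ are quotients with zero structural map. If $M/N$ is the largest nilpotent quotient, it follows that $N\subseteq\CO_Xe\oplus(E_1\cap E_2)$. The sheaf $M/(N+E)$ is a nilpotent quotient of $\CO_X$ with the identity as structural map, so it is zero. Hence $N_x$ contains an element $e+v$ with $v\in E$. From $e+z=\gamma(e+v)\in N_x^{[q]}$ we get $z\in(E_1\cap E_2)^{[q]}$. Since $E_1\cap E_2=\ker r\oplus0$, the claim follows.

As $k$ was arbitrary, the local criterion of flatness (\cite{Mat} Theorem~22.3) shows that $\Fr\colon R\to R$ is flat. So $R$ is regular by \cite{Kun}, and hence $X$ is regular.

Now let $x$ be any point, and let $a_1,\ldots,a_n$ be as in Proposition~\ref{p.independence}~(b). Apply Lemma~\ref{l.test} with $f=0$ and with $E=\CO_{X,x}$ carrying the identity. Extend the resulting $\gamma$--sheaf to $X$ by Lemma~\ref{l.extend}~(b), and let $N$ be the smallest conilpotent subsheaf of the extension. Lemma~\ref{l.test}~(b) and Lemma~\ref{l.detect} show that the $ua_i$ are independent in almost all $S$ along $x$. So $x$ is geometrically admissible.
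\end{proof}

\section{Applications and Examples}\label{s.examples}
We first list the cases in which admissibility is automatic, and then turn to the boundary of the two theorems.

\subsection{Excellent schemes and small dimension}
\begin{cor}
Let $X$ be regular, and let $Z\subseteq X$ be a closed subset which is excellent with its reduced structure. Then every coherent $\gamma$--sheaf supported on $Z$ has a largest nilpotent quotient, and every finitely generated unit module supported on $Z$ has a minimal root. In particular this applies to $Z=X$ if $X$ is excellent.
\end{cor}
\begin{proof}
For a point of $Z$, the rings in (F) are regular and every $K'$ has a regular model. So all points of $Z$ are geometrically admissible, and Proposition~\ref{p.existence}~(a) applies.
\end{proof}

\begin{cor}\label{c.small}
Minimal roots always exist on a regular scheme of dimension at most one. Over a regular local ring $R$ of dimension two, they exist for all finitely generated unit modules if and only if $R/P$ is excellent for every prime $P$ of height one.
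\end{cor}
\begin{proof}
At a closed point all the rings in Definition~\ref{d.admissible} are fields, so closed points are geometrically admissible. With Theorem~\ref{t.roots} this proves the first claim. For $P$ as in the second claim, (O) holds because the generic point of $\Spec R/P$ is open. The rings in (F) are artinian, so they are $F$--pure if and only if they are regular. Thus $P$ is geometrically admissible if and only if $R/P$ has geometrically regular formal fibres. For a one-dimensional local domain this is equivalent to excellence.
\end{proof}

\subsection{A local ring without minimal roots}
Corollary~\ref{c.small} yields counterexamples to Lyubeznik's question in the smallest possible dimension. Here is one that can be checked directly.

\begin{ex}\label{e.local}
Let $s\in\mathbb{F}_q[[y]]$ be transcendental over $\mathbb{F}_q(y)$. Put $V=\mathbb{F}_q[[y]]\cap\mathbb{F}_q(y,s^q)$, as in F.~K.~Schmidt's classical example. This is a discrete valuation ring with uniformizer $y$ which contains $s^q$ but not $s$. Over the regular local ring $R=V[x]_{(x,y)}$ consider the root
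\[
M=Re_0\oplus Re_1,\qquad\gamma(e_0)=e_0+s^qe_1,\qquad\gamma(e_1)=x^qe_1 .
\]
Let $s_j\in\mathbb{F}_q[y]$ agree with $s$ modulo $y^j$, and put $N_j=R(e_0+s_je_1)+(x,y^j)e_1$. Since $s^q-s_j^q\in y^{jq}V$, we have $\gamma(M)\subseteq\Fr^*N_j$. So each $N_j$ is a root of $\Gen M$.

The quotient $M/Re_1$ is $R$ with the identity as structural map, so every root inside $M$ contains an element $e_0+ae_1$. For a minimal root this element would lie in all the $N_j$. The image of $a$ in $R/xR=V$ would then be congruent to $s$ modulo every power of $y$, which is impossible. Hence $\Gen M$ has no minimal root.

The ring $V$ also separates our two theorems. Minimal roots exist over $V$ by Corollary~\ref{c.small}. But its generic point fails (F) for the extension obtained by adjoining $s$. So some coherent $\gamma$--sheaf over $V$ has no largest nilpotent quotient.
\end{ex}

\subsection{Rings with non-open regular loci}
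The last examples are built by the method of Nagata and Hochster \cite{Hoc}. Fix integers $a,b\geq1$, write $k=\mathbb{F}_q$, and put
\[
B=k[t,x_i,y_i,z_i: i\geq1]\,/\,(x_i^ay_i-z_i^b-t: i\geq1),\qquad P_i=(x_i,y_i,z_i)B .
\]
Let $B_n\subseteq B$ be the subalgebra generated by $t$ and the variables with $i\leq n$. The polynomial $x^ay-z^b$ is absolutely irreducible. So $B/tB$ and the $B/P_i$ are domains, being tensor products of geometrically integral $k$--algebras. Moreover $t\in P_i$, and $P_i\cap B_n=tB_n$ for $i>n$. The ring $B$ is a domain, since it is positively graded and flat over $k[t]$, and $B/tB$ is a domain. Let $R_{a,b}$ be the localization of $B$ at the complement of $\bigcup P_i$.

\begin{prop}\label{p.examples}
$R_{a,b}$ is a regular noetherian domain of dimension three whose local rings are excellent.
\begin{enumerate}
\item $R_{1,2}$ is not excellent, but all its points are geometrically admissible. So minimal roots and largest nilpotent quotients exist over it.
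\item Some finitely generated unit module over $R_{q,q}$ has no minimal root.
\end{enumerate}
\end{prop}
\begin{proof}
Write $R=R_{a,b}$. An element of $B$ outside $tB$ lies in only finitely many $P_i$. Prime avoidance in the rings $B_n$ shows that a finitely generated ideal inside $\bigcup P_i$ lies in one $P_i$. The same then holds for an arbitrary ideal inside $\bigcup P_i$: either it lies in $tB$, or only finitely many $P_i$ can occur. So the maximal ideals of $R$ are the $P_iR$. Eliminating $t$ and the $y_j$ with $j\neq i$ gives
\[
B_{P_i}=k(x_j,z_j:j\neq i)[x_i,y_i,z_i]_{(x_i,y_i,z_i)},
\]
which is regular and excellent of dimension three. In particular $tR$ is a prime of height one. Any prime of $R$ other than $0$ and $tR$ contains an element that lies in only finitely many maximal ideals. That element, together with local generators at those maximal ideals, generates the prime. So $R$ is noetherian by Cohen's theorem. Note also that each non-empty open subset of $\Spec R/tR$ contains all but finitely many closed points.

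For $R_{q,q}$ we have $t\in P_i^{[q]}$. By Lemma~\ref{l.fedder}, $R/tR$ is $F$--pure at none of its closed points. So the prime $tR$ is not admissible, and (b) follows from Theorem~\ref{t.roots}.

For $R=R_{1,2}$ the domain $R/tR$ is singular at every closed point. Its regular locus is therefore not open, and $R$ is not excellent. Condition (F) holds at all points because the local rings are excellent. For (O), let $A'$ be a domain which is finite over $R$. It is finitely presented, so $A'=D\tensor_{B_n}R$ for some $n$ and some $B_n$--algebra $D$ of finite type. Replacing $D$ by its image in $A'$, we may assume that it is a domain. After inverting a non-zero element of $D$ we may assume that it is regular. Then $A'$ is a localization of the filtered colimit of the complete intersections
\[
T_m/(h_{n+1},\ldots,h_m),\qquad T_m=D[x_j,y_j,z_j:n<j\leq m],\quad h_j=x_jy_j-z_j^2-t .
\]
It suffices to show that these are $F$--pure. The ring $T_m$ is free over $T'=D[x_j^q,y_j^q,z_j]$ on the monomials in the $x_j,y_j$ with exponents less than $q$. In this basis, the coefficient of $\prod(x_jy_j)^{q-1}$ in $u=\prod h_j^{q-1}$ is $1$. For a prime $\fQ$ of $T_m$, the ideal $\fQ^{[q]}$ is extended from a proper ideal of $T'$, so it does not contain $u$. It is $\fQ$--primary by flatness of $\Fr$, so the same is true after localizing at $\fQ$. Lemma~\ref{l.fedder} gives $F$--purity. Thus every finite extension of a residue field of $R$ has an $F$--pure model, and (a) follows from Theorems~\ref{t.roots} and~\ref{t.quotients}.
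\end{proof}

\end{document}
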